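# The sphere-packing bound with feedback by shortening codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sphere-packing bound for block codes on discrete memoryless channels with feedback, in the quantitative form proved by Nakiboğlu. One application of Hölder's inequality shows that a feedback code can be shortened at a cost controlled by Gallager's function. We shorten the code to length zero, tracking the cost with a two-term potential. The same argument gives a finite-length bound with absolute constants and a slightly better error term.

## 1. The theorem and earlier proofs

Let $W(y|x)$ be a channel with finite alphabets $\mathcal X$ and $\mathcal Y$. A *feedback code* of length $n\ge0$ with $M$ messages consists of encoding maps $x_t(m,y^{t-1})\in\mathcal X$, for $1\le t\le n$, and a decoder $\mathcal Y^n\to\{1,\dots,M\}$. Given message $m$, the first $t$ outputs have distribution

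$$P_m(y^t)=\prod_{i=1}^t W\big(y_i\mid x_i(m,y^{i-1})\big).$$

Let $P_e$ denote the error probability averaged over equally likely messages. For $\rho>0$ and $R\ge 0$, put

$$E_0(\rho)=\sup_p\Big[-\ln\sum_y\Big(\sum_x p(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big],\qquad E_{sp}(R)=\sup_{\rho>0}\,[E_0(\rho)-\rho R],$$

where $p$ ranges over input distributions. Taking $p$ to be a point mass shows that $E_0\ge0$. Hence $E_{sp}$ is nonnegative, and it is clearly nonincreasing.

By definition, $E_0(\rho)/\rho$ is the Rényi capacity of order $1/(1+\rho)$. So $E_{sp}$ is the exponent defined in [1], and the order-zero capacity of [1] is $C_0=\lim_{\rho\to\infty}E_0(\rho)/\rho$.

**Theorem 1** (Nakiboğlu [1, Theorem 1]). *Let $C_0<R_0<R_1$ and $\delta_n=2n^{-1/3}\ln n$. For all $n\ge n_0(W,R_0,R_1)$ and all $R$ with $R_0+\delta_n<R<R_1$, every feedback code of length $n$ with $\lceil e^{nR}\rceil$ messages satisfies*

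$$P_e\ge\exp\big(-n\,[E_{sp}(R-\delta_n)+\delta_n]\big).$$

The statement in [1] also assumes that $R_1$ is below capacity. We will not need this.

### Previous work

Without feedback, the sphere-packing bound was proved by Shannon, Gallager and Berlekamp [2]. With feedback, Dobrushin [3] proved it for channels with certain symmetries. Haroutunian [4] proved a bound for all channels, but its exponent is in general larger than $E_{sp}$. Augustin [5, §41] sketched a proof of the general case. Sheverdyaev [6] proposed another, about which there are reservations (see [1, §I]).

The complete proofs known to me are all due to Nakiboğlu.

- The proof in [1] follows Augustin's sketch. It uses the minimax characterization of Rényi capacity and the continuity of the Rényi center. It attaches a random, adaptively tuned tilting order to each subblock and builds four probability measures on an enlarged sample space. It then applies second-moment bounds, a martingale Chebyshev inequality, changes of measure and a pigeonhole argument.
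- The proof in [7, §V] combines Augustin's subblocks and averaging with Sheverdyaev's Taylor expansion and Haroutunian's auxiliary channel.
- In [7, §V-E], the sphere-packing bound is deduced from Haroutunian's bound, again using subblocks and averaging.

### What is new

The proof below keeps the subblocks and dispenses with the rest of this machinery. It uses no divergences, Rényi centers, minimax theorem, auxiliary channel, types, strong converse or concentration inequality. It relies on no cited result. The channel enters the main argument only through the definition of $E_0$.

We prove the following finite-length bound, and obtain Theorem 1 by taking $r=\ell=\lceil n^{1/3}\rceil$.

**Theorem 2.** *Let $r,\ell\ge1$ and $M\ge2$ be integers, and let $R\ge0$ satisfy $E_{sp}(R)<\infty$. Put*

$$a=\ell E_{sp}(R)+\ln2,\qquad b=\ell R+\ln(1+\ln M),\qquad T=(r+1)(r+2).$$

*If $M\ge e^{Tb}$, then every feedback code with $M$ messages and length at most $r^2\ell$ has $P_e\ge e^{-Ta}$.*

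## 2. Shortening a code

An *$(n,M,\varepsilon)$-code* is a feedback code of length $n$ with $M\ge1$ messages and $P_e\le\varepsilon$. Here $\varepsilon$ is any positive number, and it may exceed $1$.

**Lemma 3.** *Fix $\rho>0$ and a feedback code with $M$ messages and length at least $\ell$. Let $G(y^t)=\big(\sum_m P_m(y^t)^{1/(1+\rho)}\big)^{1+\rho}$. Then*

$$\sum_{z\in\mathcal Y^\ell}G(z)\ge M^{1+\rho}e^{-\ell E_0(\rho)}.$$

*Proof.* Fix $t<\ell$ and $z\in\mathcal Y^t$ with $G(z)>0$. Let $p$ be the distribution of the next input $x_{t+1}(m,z)$ when $m$ is drawn with probability proportional to $P_m(z)^{1/(1+\rho)}$. Then

$$\sum_y G(z,y)=G(z)\sum_y\Big(\sum_x p(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}\ge e^{-E_0(\rho)}G(z).$$

The resulting inequality is trivial if $G(z)=0$. Sum over $z$ and induct on $t$, starting from $G(\text{empty string})=M^{1+\rho}$. ∎

**Lemma 4 (shortening).** *Suppose an $(n,M,\varepsilon)$-code exists, and let $1\le\ell\le n$ and $\rho>0$. Then an $(n-\ell,M',\varepsilon')$-code exists with $M'\le M$, $\varepsilon'\ge\varepsilon$ and*

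$$\ln\frac{\varepsilon'}{\varepsilon}+\rho\ln\frac{M}{M'}\;\le\;\ell E_0(\rho)+\ln2+\rho\ln(1+\ln M).\tag{1}$$

*Proof.* For $z\in\mathcal Y^\ell$, substitute $z$ for the first $\ell$ outputs in the encoder and the decoder. This gives a feedback code of length $n-\ell$. Let $e_m(z)$ be the error probability of message $m$ in that code, and put $f_m(z)=e_m(z)+\varepsilon$. Then

$$\sum_z\sum_m P_m(z)f_m(z)=M(P_e+\varepsilon)\le2M\varepsilon.\tag{2}$$

Sort these values as $f_{(1)}(z)\le\dots\le f_{(M)}(z)$. Keep only the $j$ messages with the smallest values, and reassign the other decoder outputs arbitrarily. This gives an $(n-\ell,\,j,\,f_{(j)}(z))$-code. It remains to choose $z$ and $j$.

Let $c(z)=\min_j f_{(j)}(z)/j^\rho>0$ and $H=1+\ln M$. Then

$$\sum_m f_m(z)^{-1/\rho}\le c(z)^{-1/\rho}\sum_{j=1}^M\frac1j\le c(z)^{-1/\rho}H.$$

Apply Hölder's inequality to $P_m^{1/(1+\rho)}=(P_mf_m)^{1/(1+\rho)}\,(f_m^{-1/\rho})^{\rho/(1+\rho)}$ to get

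$$G(z)\le\Big(\sum_m P_m(z)f_m(z)\Big)\Big(\sum_m f_m(z)^{-1/\rho}\Big)^{\rho}\le\frac{H^\rho}{c(z)}\sum_m P_m(z)f_m(z).$$

By (2), $\sum_z c(z)G(z)\le2M\varepsilon H^\rho$. Comparing with Lemma 3, some $z$ satisfies

$$c(z)\le2\varepsilon\,(H/M)^\rho\,e^{\ell E_0(\rho)}.$$

For this $z$, let $M'$ be a value of $j$ attaining the minimum in $c(z)$, and let $\varepsilon'=f_{(M')}(z)\ge\varepsilon$. Since $c(z)=\varepsilon'/(M')^\rho$, taking logarithms gives (1). ∎

## 3. Proof of Theorem 2

Inequality (1) bounds a weighted sum of two nonnegative losses, one in error probability and one in code size. We may choose the weight $\rho$ afresh at each shortening. We use this freedom to protect whichever of the two is currently closer to running out.

Define

$$\Phi(N,\varepsilon)=\varepsilon^{\mu}+N^{-\lambda},\qquad\mu=\frac1{(r+2)a},\qquad\lambda=\frac1{(r+2)b}.$$

We have $\mu,\lambda\in(0,1)$, because $r+2\ge3$ and $a,b\ge\ln(1+\ln2)>1/3$.

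**Step 1: every $(0,N,\varepsilon)$-code has $\Phi(N,\varepsilon)\ge1$.** Its decoder is constant, so $\varepsilon\ge1-1/N$. Therefore $\Phi(N,\varepsilon)\ge(1-1/N)^\mu+(1/N)^\lambda\ge1$.

**Step 2: shortening by $\ell$ costs at most a factor $1+1/r$ in $\Phi$.** Consider a $(k,N,\varepsilon)$-code with $k\ge\ell$ and $N\le M$. Put

$$\pi_1=\frac{\varepsilon^\mu}{\Phi(N,\varepsilon)},\qquad\pi_2=\frac{N^{-\lambda}}{\Phi(N,\varepsilon)},\qquad w_i=1+r\pi_i,$$

so that $\pi_1+\pi_2=1$ and $w_1+w_2=r+2$. Apply Lemma 4 with

$$\rho=\frac{\lambda w_2}{\mu w_1}.$$

It gives a $(k-\ell,N',\varepsilon')$-code for which $s_1=\mu\ln(\varepsilon'/\varepsilon)$ and $s_2=\lambda\ln(N/N')$ are both nonnegative.

Since $E_0(\rho)\le E_{sp}(R)+\rho R$ and $N\le M$, the right side of (1) is at most $a+\rho b$. Multiplying (1) by $\mu w_1$ therefore gives

$$w_1s_1+w_2s_2\le w_1\mu a+w_2\lambda b=\frac{w_1+w_2}{r+2}=1.$$

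In particular $0\le s_i\le1/w_i<1$. Using $e^s\le1/(1-s)$ for $s<1$, we get

$$\pi_i(e^{s_i}-1)\le\frac{\pi_is_i}{1-s_i}\le\frac{\pi_is_i}{1-1/w_i}=\frac{w_is_i}{r}.$$

Adding the two inequalities gives

$$\frac{\Phi(N',\varepsilon')}{\Phi(N,\varepsilon)}=\pi_1e^{s_1}+\pi_2e^{s_2}\le1+\frac1r.$$

**Step 3: iterate.** Pad the given code to length $r^2\ell$ with channel uses that the decoder ignores, and take any $\varepsilon>P_e$. Applying Step 2 exactly $r^2$ times produces a code of length zero. By Step 1,

$$\varepsilon^\mu+M^{-\lambda}\ge(1+1/r)^{-r^2}\ge e^{-r}\ge2e^{-(r+1)}.$$

The hypothesis $M\ge e^{Tb}$ says that $M^{-\lambda}\le e^{-(r+1)}$. Hence $\varepsilon^\mu\ge e^{-(r+1)}$, that is, $\varepsilon\ge e^{-Ta}$. Let $\varepsilon\downarrow P_e$. ∎

## 4. Proof of Theorem 1

We first check that $E_{sp}(R_0)<\infty$. Since $R_0>C_0$, we have $E_0(\rho)\le\rho R_0$ for all large $\rho$. On bounded ranges of $\rho$, use $E_0(\rho)\le(1+\rho)\ln|\mathcal X|$, which follows by keeping only the most probable input in the inner sum defining $E_0$.

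Below, implied constants depend only on $W$, $R_0$ and $R_1$. Apply Theorem 2 with

$$r=\ell=\lceil n^{1/3}\rceil,\qquad M=\lceil e^{nR}\rceil\ge2,$$

and with $R'=R-\delta_n\in(R_0,R_1)$ in place of $R$. We have $n\le r^2\ell$ and $E_{sp}(R')\le E_{sp}(R_0)=O(1)$. Also

$$T=n^{2/3}+O(n^{1/3}),\qquad T\ell=n+O(n^{2/3}),\qquad\ln(1+\ln M)\le\ln n+O(1).$$

Since $n\delta_n=2n^{2/3}\ln n$, for all large $n$ we get

$$Tb\le nR'+n^{2/3}\ln n+O(n^{2/3})\le nR\le\ln M$$

and

$$Ta\le nE_{sp}(R')+O(n^{2/3})\le n\,[E_{sp}(R-\delta_n)+\delta_n].$$

The first line is the hypothesis of Theorem 2. The second turns its conclusion into the claimed bound. ∎

## 5. Further consequences

None of these is needed for Theorem 1.

**A smaller error term.** Theorem 1 also holds with $\delta_n=K(\ln n/n)^{1/3}$, for a constant $K=K(W,R_0,R_1)$. In Section 4, take $r=\lceil(n/\ln n)^{1/3}\rceil$ and $\ell=\lceil n/r^2\rceil$. Then $T=O(r^2)$ and $T\ell=n+O(n/r+r^2)$. So both $Tb-nR'$ and $Ta-nE_{sp}(R')$ are

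$$O(n/r+r^2\ln n)=O\big(n^{2/3}(\ln n)^{1/3}\big).$$

The implied constant does not depend on $K$, so it suffices to take $K$ larger than it.

**List decoding.** Suppose the decoder outputs a list of at most $L$ messages. Theorem 2 then holds under the hypothesis $M/L\ge e^{Tb}$. Both lemmas are unchanged, and a code of length zero has $\varepsilon\ge1-L/N$. Section 3 therefore applies with $\Phi=\varepsilon^\mu+(L/N)^\lambda$.

**General alphabets.** Let $W(y|x)$ be a jointly measurable density with respect to a $\sigma$-finite measure on $\mathcal Y$. Require encoders and decoders to be measurable, and define $E_0$ using finitely supported $p$. Sections 2 and 3 hold with sums over outputs read as integrals, since the distribution $p$ in Lemma 3 has at most $M$ atoms. Thus Theorem 2 holds for such channels. So does Theorem 1, with the condition $R_0>C_0$ replaced by $R_0\ge0$ and $E_{sp}(R_0)<\infty$.

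Augustin asserted an extension to general alphabets under a compactness condition. Nakiboğlu [1, §IV] identifies the measurable construction of the auxiliary measures as the difficulty in carrying it out. No such construction occurs here.

## 6. Origins of the ingredients

- Using subblocks, with an order that changes from one subblock to the next, is Augustin's idea [5], as presented in [1].
- Lemma 3 is a form of the known fact that feedback does not increase $E_0$; see, for example, [8].
- Fixing an initial segment of the output and passing to a subset of the messages goes back to [2, Theorem 1]. It is used for feedback codes in [9].
- Combining Hölder's inequality with a harmonic sum is the device behind Arıkan's guessing inequality [10]. Here the messages are ranked by conditional error probability rather than by likelihood.
- Steering two losses through one adaptive linear constraint is in the spirit of Blackwell's approachability [11]. The weights $w_i$ are exponential weights mixed with uniform ones, as in [12].

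To my knowledge, the shortening inequality (1), its iteration with the potential $\Phi$, and Theorem 2 are new.

## References

1. B. Nakiboğlu, "The sphere packing bound for DSPCs with feedback à la Augustin," *IEEE Trans. Commun.* 67 (2019). arXiv:1806.11531.
2. C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels. I," *Information and Control* 10 (1967), 65–103.
3. R. L. Dobrushin, "An asymptotic bound for the probability error of information transmission through a channel without memory using the feedback," *Problemy Kibernetiki* 8 (1962), 161–168.
4. E. A. Haroutunian, "Lower bound for error probability in channels with feedback," *Probl. Peredachi Inf.* 13:2 (1977), 36–44.
5. U. Augustin, *Noisy Channels*, Habilitation thesis, Universität Erlangen–Nürnberg, 1978.
6. A. Yu. Sheverdyaev, "Lower bound for error probability in a discrete memoryless channel with feedback," *Probl. Peredachi Inf.* 18:4 (1982), 5–15.
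7. B. Nakiboğlu, "The sphere packing bound via Augustin's method," *IEEE Trans. Inf. Theory* 65 (2019), 816–840. arXiv:1611.06924.
8. C. Bunte and A. Lapidoth, "On the listsize capacity with feedback," *IEEE Trans. Inf. Theory* 60 (2014).
9. B. Nakiboğlu and L. Zheng, "Errors-and-erasures decoding for block codes with feedback," *IEEE Trans. Inf. Theory* 58 (2012). arXiv:0903.4386.
10. E. Arıkan, "An inequality on guessing and its application to sequential decoding," *IEEE Trans. Inf. Theory* 42 (1996), 99–105.
11. D. Blackwell, "An analog of the minimax theorem for vector payoffs," *Pacific J. Math.* 6 (1956), 1–8.
12. P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire, "The nonstochastic multiarmed bandit problem," *SIAM J. Comput.* 32 (2002), 48–77.
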